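# Partial orders of amenable embeddings: the optimal hypothesis and a universality theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eskew and Friedman used large cardinals to realize five kinds of partial orders as honest subcategories of $\mathcal A_\delta$, the category of transitive models of ZFC of height $\delta$ with amenable elementary embeddings. We show that for countable $\delta$ all five occur as soon as $\mathcal A_\delta$ has one non-identity arrow. This happens exactly when some model of height $\delta$ has an $\alpha$-Erdős cardinal for every $\alpha$. For every such $\delta$ we classify the pseudotrees and reversed pseudotrees that occur. From a rank-into-rank embedding we realize $(\mathcal P(\omega),\subseteq)$, and hence every countable partial order. These and related results answer three questions of Eskew and Friedman.

## 1. Introduction

A *model* is a transitive set satisfying ZFC, unless we say otherwise. An elementary embedding $j:M\to N$ is *amenable* if $j[x]\in N$ for all $x\in M$. The category $\mathcal A_\delta$ consists of the models of height $\delta$ and the amenable embeddings between them.

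A *representation* of a partial order $P$ is a commuting system of arrows $j_{pq}:M_p\to M_q$ $(p\le q)$ of $\mathcal A_\delta$, with $j_{pp}=\mathrm{id}$. It is *honest* if the existence of any arrow $M_p\to M_q$ in $\mathcal A_\delta$ implies $p\le q$. Call $P$ *$\delta$-honest* if it has an honest representation. This says exactly that $P$ is isomorphic to an honest subcategory of $\mathcal A_\delta$ in the sense of [EF]. Suborders of $\delta$-honest orders are $\delta$-honest.

A *pseudotree* is a partial order that is linear below each element. We say that $P$ *embeds into* $\mathcal P(\omega)$ if it is isomorphic to a suborder of $(\mathcal P(\omega),\subseteq)$. This property is invariant under reversing the order.

### Previous results

The best previous result that I know of is the following.

**Theorem (Eskew–Friedman [EF, Theorem 3]).** *Given a transitive model with sufficiently many large cardinals, there is a countable $\delta$ for which the following are $\delta$-honest:*

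1. *the real line;*
2. *the complete binary tree of any countable height;*
3. *the reversed complete binary tree of height $\omega$;*
4. *some Aronszajn tree;*
5. *every countable pseudotree.*

Their proof of (3) uses $\omega+1$ measurable cardinals. The other items use at least a model with a proper class of completely Jónsson cardinals. They remark that (5) extends to pseudotrees with a countable dense subset, and they exclude $\omega_1$ and Suslin trees for countable $\delta$.

Earlier, Vickers and Welch [VW] showed that an embedding $j:M\to V$, with Replacement for formulas mentioning $j$, has consistency strength close to a Ramsey cardinal. The later paper [EFHS] studies mutual embeddability, without requiring amenability.

### New results

Let $\mathsf E$ be the statement: *for every ordinal $\alpha$ there is $\beta$ with $\beta\to(\alpha)^{<\omega}_2$.* It holds in $V_\kappa$ whenever $\kappa$ is Ramsey.

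**Theorem A.** *For a countable ordinal $\delta$, the following are equivalent.*

- (a) *$\mathcal A_\delta$ has an arrow that is not an identity.*
- (b) *Some model of height $\delta$ satisfies $\mathsf E$.*
- (c) *Every pseudotree that embeds into $\mathcal P(\omega)$ is $\delta$-honest, and so is its reverse.*

*In (c), the models can be taken elementarily equivalent to any given model as in (b). Conversely, for every countable $\delta$, every $\delta$-honest pseudotree or reversed pseudotree embeds into $\mathcal P(\omega)$.*

Thus the hypothesis is optimal, and the list of examples is replaced by a classification.

A tree is *Hausdorff* if nodes of limit height are determined by their predecessors. It is *$\mathbb R$-embeddable* if it has a strictly increasing map into $\mathbb R$.

**Corollary.** *Suppose $\delta$ is countable and $\mathcal A_\delta$ has a non-identity arrow. Then all of (1)–(5) hold for $\delta$. Moreover, a Hausdorff tree is $\delta$-honest if and only if it is $\mathbb R$-embeddable and has size at most $2^{\aleph_0}$.*

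This answers [EF, Question 3], which asks which Aronszajn trees occur and whether they can be non-special. Exactly those that embed into $\mathcal P(\omega)$ occur. Under $\diamondsuit$ these include non-special trees (Baumgartner; see [D]), while under $\mathrm{MA}_{\aleph_1}$ every Aronszajn tree is special [BMR].

Question 4 of [EF] asks whether the four-element Boolean algebra can be $\delta$-honest. Much more is true.

**Theorem B.** *Suppose some model of height $\delta$ has a non-identity amenable embedding into itself. Then $(\mathcal P(\omega),\subseteq)$ is $\delta$-honest, and hence so is every countable partial order. If $\delta$ is also countable, then a partial order with a greatest element is $\delta$-honest if and only if it embeds into $\mathcal P(\omega)$.*

If $j:V_\lambda\to V_\lambda$ witnesses I3, then collapsing a countable elementary submodel of $(V_\lambda,\in,j)$ gives such a countable $\delta$.

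The next theorem shows that Theorem B cannot be proved with the freedom of choice of models available in Theorem A. Here $\square$ is the set version of Jensen's global square, stated in Section 6.

**Theorem C.** *If $P$ has an honest representation by models of $\square$, then every interval $[p,q]$ of $P$ is a chain. In particular, if $P$ has a least or a greatest element, it is a pseudotree or a reversed pseudotree.*

Finally, Question 2 of [EF] asks whether $\mathcal A_\delta$ can contain $\omega+1$ when $\delta$ has uncountable cofinality.

**Theorem D.** *If $\kappa$ is measurable, then every ordinal below $\kappa$ is $\kappa$-honest.*

I do not know whether the hypothesis of Theorem B is optimal. Question 5 of [EF], whether honesty is preserved by reversing the order, is answered positively here for the classes of orders classified in Theorems A and B, but not in general.

## 2. Preliminaries

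Let $j:M\to N$ be an elementary embedding between models of the same height. It is cofinal, since $V_\alpha^N\subseteq j(V_\alpha^M)$. Unless it is an identity, it has a critical point.

For $j$ to be amenable it suffices that $j[V_\alpha^M]\in N$ for cofinally many $\alpha$. By Choice, it also suffices that $j[\alpha]\in N$ for all $\alpha$. If $j$ is amenable, then $M\subseteq N$ and $j\restriction x\in N$ for all $x\in M$, because $j\restriction V_\alpha^M$ is the inverse of the transitive collapse of $j[V_\alpha^M]$.

Models of countable height are countable. So for countable $\delta$, every $\delta$-honest order has size at most $2^{\aleph_0}$.

**Lemma 2.1 (Cancellation).** *Let $i:M\to M'$ and $k:M'\to N$ be elementary embeddings between models of the same height. If $i$ and $k\circ i$ are amenable, so is $k$.*

*Proof.* Let $e=i\restriction\alpha\in M'$. The function $k(e)$ is injective, and $k(e)(k(\xi))=k(i(\xi))$ for $\xi<\alpha$. Hence $k[\alpha]=k(e)^{-1}\big[(k\circ i)[\alpha]\big]\in N$. ∎

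Given $j:M\to N$ as above, call $X$ a *$j$-hull* if $\operatorname{ran}j\subseteq X\prec N$.

**Lemma 2.2.**

1. *A set $X$ with $\operatorname{ran}j\subseteq X\subseteq N$ is a $j$-hull if and only if it is closed under $j(h)$ for every function $h\in M$ of finitely many variables. Hence intersections of $j$-hulls are $j$-hulls. The transitive collapse of a $j$-hull has the same height as $N$.*
2. *Let $X\subseteq X'$ be elementary submodels of a model $N$ whose collapses have the same height, and let $\pi,\pi'$ be the inverse collapsing maps. Suppose that for cofinally many rank initial segments $x\in X$ of $N$ there is $z\in X'$ with $z\cap X'=x\cap X$. Then $\sigma=(\pi')^{-1}\circ\pi$ is amenable.*

*Proof.* For (1), apply the Tarski–Vaught test. Given a formula, $M$ has a Skolem function $h$ for it on parameters from $V_\alpha^M$, and $j(h)$ is then a Skolem function in $N$ on parameters from $j(V_\alpha^M)$. The height is preserved because $X$ contains the $j$-images of all ordinals.

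For (2), we have $\sigma[\pi^{-1}(x)]=(\pi')^{-1}[x\cap X]=(\pi')^{-1}(z)$. ∎

A *Jónsson algebra* on a cardinal $\nu$ is a function $F:\nu^{<\omega}\to\nu$ such that no proper subset of $\nu$ of size $\nu$ is closed under $F$.

**Fact 2.3 (Tryba [T], Woodin).** A regular uncountable cardinal with a non-reflecting stationary subset carries a Jónsson algebra. In particular, so does the successor of any regular cardinal.

For cardinals $\mu\le\nu$, call $\nu$ *$\mu$-Jónsson* if every structure on $\nu$ in a countable language has a proper elementary substructure of order type $\mu$. We need the following special case of the Main Theorem of [M].

**Fact 2.4 (Mitchell).** Suppose there is no inner model with a measurable cardinal, and let $K$ be the core model. If $\mu$ is regular and uncountable and $\nu$ is $\mu$-Jónsson, then $\nu$ is $\mu$-Erdős in $K$. In particular, $K\models\nu\to(\mu)^{<\omega}_2$.

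## 3. Necessary conditions

### 3.1 Proof of (a) ⇒ (b) in Theorem A

Let $j:M\to N$ be a non-identity arrow. Let $\mu>\operatorname{crit}(j)$ be regular in $M$, and put $\nu=j(\mu)$. Then $\nu$ is a cardinal in $N$, hence in $M$.

Let $\mathfrak A\in M$ be a structure on $\nu$ in a countable language. The set $j[\nu]\in N$ is a proper elementary substructure of $j(\mathfrak A)$ of order type $\nu=j(\mu)$. By elementarity, in $M$ the structure $\mathfrak A$ has a proper elementary substructure of order type $\mu$. So $\nu$ is $\mu$-Jónsson in $M$.

If $M$ has no inner model with a measurable cardinal, Fact 2.4 gives $K^M\models\mathsf E$.

Otherwise, work in $M$ and iterate an inner model $L[U]$ through all the ordinals, obtaining models $L[U_\xi]$ with measurable cardinals $\kappa_\xi$. The sets $V_{\kappa_\xi}^{L[U_\xi]}$ form an elementary chain of models of $\mathsf E$. Their union is a model of $\mathsf E$ of height $\delta$. ∎

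The implication (c) ⇒ (a) follows by considering a two-element chain.

### 3.2 Embedding honest orders into $\mathcal P(\omega)$

A family of upward closed subsets of $P$ *separates* $P$ if, whenever $p\not\le q$, some member contains $p$ but not $q$. Clearly $P$ embeds into $\mathcal P(\omega)$ if and only if a countable family separates it. We use two observations.

First, the weight $w(x)=\sum_{n\in x}2^{-n}$ is strictly increasing on $\mathcal P(\omega)$. So every chain in $\mathcal P(\omega)$ has countable cofinal and coinitial subsets.

Second, $\mathcal P(\omega)$ has an antichain of size $2^{\aleph_0}$. So a union of at most $2^{\aleph_0}$ mutually incomparable orders, each embedding into $\mathcal P(\omega)$, embeds into $\mathcal P(\omega)\times\mathcal P(\omega)\cong\mathcal P(\omega)$.

For the rest of this section, $\delta$ is countable and $\langle M_p,j_{pq}\rangle$ is an honest representation of $P$.

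**Lemma 3.1.** *If some countable $C\subseteq P$ contains a common upper bound of any two elements of $P$, then $P$ embeds into $\mathcal P(\omega)$.*

*Proof.* For $c\in C$, $\alpha<\delta$ and $u\in M_c$, take the upward closure of
$$\{p\le c: j_{pc}\restriction V_\alpha^{M_p}=u\}.$$
This gives countably many sets. Suppose $q$ belongs to each of them that contains $p$. Choose $c\in C$ above $p$ and $q$. For each $\alpha$ we have $j_{pc}\restriction V_\alpha^{M_p}\in M_c$, so there is $p'\le q$ with
$$j_{pc}\restriction V_\alpha^{M_p}=j_{p'c}\restriction V_\alpha^{M_{p'}}=j_{qc}\circ j_{p'q}\restriction V_\alpha^{M_{p'}}.$$
Thus $j_{qc}^{-1}\circ j_{pc}$ is an elementary embedding of $M_p$ into $M_q$. It is amenable, because on each $V_\alpha^{M_p}$ it agrees with some $j_{p'q}$. By honesty, $p\le q$. ∎

**Lemma 3.2.** *If $P$ is a pseudotree or a reversed pseudotree, then $P$ embeds into $\mathcal P(\omega)$.*

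*Proof.* In a pseudotree, having a common lower bound is an equivalence relation. Call its classes *components*. They are upward closed and mutually incomparable.

*Case 1: $P$ is a pseudotree with least element $0$.* For $\beta<\delta$ and $\nu$ the successor of a regular cardinal in $M_0$, let
$$P_{\nu\beta}=\{p:j_{0p}(\nu)\ge\beta\}.$$
This is upward closed, and it is a pseudotree with at most $2^{\aleph_0}$ components. Choose countably many unions of its components, including $P_{\nu\beta}$ itself, so that for any two distinct components some chosen union contains the first and omits the second. We claim that the sets chosen for all $\nu,\beta$ separate $P$.

Suppose $q$ belongs to each chosen set that contains $p$. Given $\nu$, put $\beta=j_{0p}(\nu)$. Then $p$ and $q$ lie in the same component of $P_{\nu\beta}$. So there is $r\le p,q$ with $j_{0r}(\nu)=\beta$, and hence $j_{rp}(\beta)=\beta$.

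By Fact 2.3, $M_r$ has a Jónsson algebra $F$ on $\beta$. The set $j_{rp}[\beta]\in M_p$ has order type $\beta$ and is closed under $j_{rp}(F)$. Therefore $j_{rp}[\beta]=\beta$.

Every element of $M_p$ has the form $j_{0p}(h)(\xi)$ with $h\in M_0$ and $\xi<j_{0p}(\nu)$, for some such $\nu$. It follows that
$$M_p=\bigcup_{r\le p,q}\operatorname{ran}j_{rp}.$$
These $r$ form a chain, so $e(j_{rp}(x))=j_{rq}(x)$ defines an elementary embedding $e:M_p\to M_q$ with $e\circ j_{0p}=j_{0q}$. It is amenable by Lemma 2.1. By honesty, $p\le q$.

*Case 2: $P$ is any pseudotree.* By the second observation above, we may assume that $P$ has one component. The chain below a fixed element embeds into $\mathcal P(\omega)$ by Lemma 3.1, so it has a countable coinitial subset $C$. Any two elements of $P$ lie above a common $c\in C$. Take the union of the separating families that Case 1 gives for the cones $\{p:p\ge c\}$, $c\in C$.

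*Case 3: $P$ is a reversed pseudotree.* Similarly, we may assume that any two elements have an upper bound. The chain above a fixed element embeds into $\mathcal P(\omega)$ by Case 1, so it has a countable cofinal subset $C$. Apply Lemma 3.1 to $C$. ∎

## 4. The construction from Erdős cardinals

We now prove (b) ⇒ (c). The construction is an iteration, along the rationals, of a version of Woodin's stationary tower. Using Erdős cardinals to control the well-founded part of a generic ultrapower is a known idea; see, for example, [BH]. The fusion argument is modelled on those for non-well-founded iterations of perfect set forcing [Kv].

### 4.1 Conditions

In this subsection we work in $\mathrm{ZFC}+\mathsf E$. By a theorem of Silver, for a limit ordinal $\alpha$, the least $\beta$ with $\beta\to(\alpha)^{<\omega}_2$ satisfies $\beta\to(\alpha)^{<\omega}_\nu$ for all $\nu<\beta$ (see [Ka, §7]). So for all infinite cardinals $\mu,\nu$, every sufficiently large $\beta$ satisfies $\beta\to(\mu)^{<\omega}_\nu$.

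For $\beta\ge\omega$, a set $S\subseteq\mathcal P(V_\beta)$ is *stationary* if for every $F:V_\beta^{<\omega}\to V_\beta$ some member of $S$ is closed under $F$. We use the following standard facts about a stationary set $S$ (see [L, Chapter 2]).

- The members of $S$ closed under countably many given finitary partial functions on $V_\beta$ form a stationary set.
- If $f$ takes finitely many values on $S$, or if $f(y)\in y$ for all $y\in S$, then $f$ is constant on a stationary subset of $S$.
- For $\gamma\ge\beta$, the *lift* $\{y\subseteq V_\gamma:y\cap V_\beta\in S\}$ is stationary.

**Lemma 4.1.** *Let $\beta\ge\omega$ and let $\mu$ be an infinite cardinal. For all sufficiently large $\gamma$ and every stationary $S\subseteq\mathcal P(V_\beta)$, the following set is stationary:*
$$\{y\subseteq V_\gamma:\ y\cap V_\beta\in S,\quad |y\cap\gamma|\ge\mu,\quad |y|\le\mu+|y\cap V_\beta|\}.$$

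*Proof.* Let $\gamma\ge\beta$ satisfy $\gamma\to(\mu)^{<\omega}_\nu$, where $\nu=2^{|V_\beta|}$. Let $F:V_\gamma^{<\omega}\to V_\gamma$. Colour each increasing tuple $\vec\xi$ from $\gamma$ by the set of triples $(t,\vec u,v)$ such that $t$ is a term built from $F$, the entries of $\vec u$ and $v$ lie in $V_\beta$, and $t(\vec u,\vec\xi)=v$. Let $I$ be homogeneous of size $\mu$.

The countably many partial functions $\vec u\mapsto t(\vec u,\vec\xi)$ on $V_\beta$ do not depend on the choice of the increasing tuple $\vec\xi$ from $I$. Choose $x\in S$ closed under them. The $F$-closure $y$ of $x\cup I$ satisfies $y\cap V_\beta=x$ and has the required size. ∎

Let $a\subseteq\mathbb Q$ be finite and $\beta\ge\omega$. A *condition with domain $a$ and level $\beta$* is a set $p$ of tuples $\vec y=\langle y_r:r\in a\rangle\in\mathcal P(V_\beta)^a$, defined by recursion on $|a|$.

- For $a=\emptyset$, the only condition is $\{\emptyset\}$.
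- Otherwise let $a^-=a\setminus\{\max a\}$. We require that $p\restriction a^-=\{\vec y\restriction a^-:\vec y\in p\}$ is a condition, and that for each $\vec y\in p\restriction a^-$ the *fibre* $\{y:\vec y^{\frown}y\in p\}$ is stationary.

Conditions are nonempty. If $q$ has domain containing $a$ and level at least $\beta$, write $q\le p$ when $\langle y_r\cap V_\beta:r\in a\rangle\in p$ for all $\vec y\in q$. The *lift* of $p$ to level $\gamma\ge\beta$ consists of all tuples in $\mathcal P(V_\gamma)^a$ that project into $p$ in this way. It is again a condition.

**Lemma 4.2.** *Let $p$ be a condition with domain $a$.*

1. *Let $f$ be a function on $p$. If $f$ takes finitely many values, or if $f(\vec y)\in y_r$ for all $\vec y\in p$ and all $r\in a$, then $f$ is constant on some condition $q\subseteq p$.*
2. *For every infinite cardinal $\mu$ there is $q\le p$, with domain $a$ and some level $\gamma$, such that $|\gamma\cap\bigcap_{r\in a}y_r|\ge\mu$ for all $\vec y\in q$.*

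For $a=\emptyset$, the set in (2) is understood to be $\gamma$.

*Proof.* Both parts are by induction on $|a|$, and are trivial for $a=\emptyset$.

(1) Shrink the fibre over each $\vec y\in p\restriction a^-$ so that $f$ has a constant value $g(\vec y)$ on it. Then apply the induction hypothesis to $g$.

(2) By Lemma 4.1, we can lift $p$ to a level $\gamma_0$ and shrink its last fibres to obtain a condition $p'$ on which $|y_{\max a}\cap\gamma_0|\ge\mu$. By induction there is $q'\le p'\restriction a^-$, with domain $a^-$ and some level $\gamma$, such that each $\vec y\in q'$ admits an injection
$$h_{\vec y}:\gamma_0\to\gamma\cap\bigcap_{r\in a^-}y_r.$$
Over each $\vec y\in q'$, lift the corresponding fibre of $p'$ to level $\gamma$, and keep only the sets $y$ closed under $h_{\vec y}$. For such $y$, the full intersection contains $h_{\vec y}[y\cap\gamma_0]$, which has size at least $\mu$. ∎

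### 4.2 Generic ultrapowers

Let $M\models\mathsf E$ have countable height $\delta$. Conditions, cardinalities and the sets $V_\beta$ are now computed in $M$.

A *name* is a function $f\in M$ with domain $\mathcal P(V_\beta)^a$, for some $a$ and $\beta$. It *applies* to any condition with domain containing $a$ and level at least $\beta$: we evaluate $f$ on the projection of a tuple. A condition $p$ with domain $b$ *settles* $f$ if one of the following holds:

- $f$ does not apply to $p$;
- $f$ is constant on $p$;
- $f(\vec y)\notin\{0,1\}\cup\bigcap_{r\in b}y_r$ for all $\vec y\in p$.

By Lemma 4.2(1), every condition can be shrunk to one that settles $f$.

Let $G=\langle p_n:n<\omega\rangle$ be a descending sequence of conditions, and let $A$ be the union of their domains. A statement about the values of names holds *almost everywhere* (a.e.) if it holds throughout $p_n$ for all large $n$. Call $G$ *generic* if:

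- the levels of the $p_n$ are cofinal in $\delta$;
- every name is settled by infinitely many $p_n$;
- for each $\gamma<\delta$, the set $A_\gamma$ of those $r\in A$ for which "$V_\gamma\subseteq y_r$ a.e." fails is finite.

Suppose $G$ is generic, and consider the names that eventually apply to the $p_n$. Those with values in $\{0,1\}$ are a.e. constant. So the names modulo a.e. equality form an ultrapower $N_G$ of $M$. It satisfies Łoś's theorem, by Choice and Collection in $M$. The constant names give a cofinal elementary embedding $j_G:M\to N_G$. We identify the well-founded part of $N_G$ with its transitive collapse.

**Lemma 4.3.** *Let $G$ be generic.*

1. *Fix $x\in M$, a finitary function $h\in M$, and $\gamma<\delta$. For $r\in A$, almost everywhere $x\in y_r$ and $y_r$ is closed under $h$. For $r<r'$ in $A$, almost everywhere $y_r\cap V_\gamma\in y_{r'}$.*
2. *Let $a$ be finite with $A_\gamma\subseteq a\subseteq A$. Then the members of $[\gamma\cap\bigcap_{r\in a}y_r]$ in $N_G$ are exactly the $j_G(\xi)$ for $\xi<\gamma$. Hence*
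$$\Big[\operatorname{ot}\Big(\gamma\cap\bigcap_{r\in a}y_r\Big)\Big]=\gamma.\tag{4.1}$$

*Proof.* (1) Each statement depends only on a projection to a fixed level, so it is a.e. true or a.e. false. Since fibres are stationary, it holds for at least one member of $p_n$ whenever $n$ is large. So it is a.e. true.

(2) Each $j_G(\xi)$ with $\xi<\gamma$ is a member, by (1). Conversely, suppose $f(\vec y)\in\gamma\cap\bigcap_{r\in a}y_r$ a.e. Then $f(\vec y)\in y_r$ a.e. for every $r\in A$. Take $p_n$ to which $f$ applies and which settles $f$. The third alternative in the definition of settling is impossible, so $f$ is constant on $p_n$. ∎

Below, "definable" means definable without parameters.

**Lemma 4.4.** *There is a model of height $\delta$, elementarily equivalent to $M$, in which the definable ordinals are cofinal.*

*Proof.* In any structure $N\models\mathrm{ZFC}$, well-founded or not, the union of the $V_\tau^N$ over definable ordinals $\tau$ is an elementary substructure. Indeed, given a formula and a definable $\tau$, the least $\tau'$ such that $V_{\tau'}$ contains witnesses for all true instances with parameters in $V_\tau$ is definable.

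Let $\mu_0<\mu_1<\cdots$ be definable infinite cardinals of $M$, cofinal in its definable ordinals. We build a generic sequence with a single coordinate, starting from $p_0=\mathcal P(V_\omega)$.

Suppose the members of $p_n$ have size at most $\mu_n$. Lemma 4.1 gives $p_{n+1}\le p_n$, of arbitrarily high level $\beta_{n+1}$, whose members satisfy $|y|=|y\cap\beta_{n+1}|=\mu_n$. Shrink it to settle the next name on a list in which every name appears infinitely often. Choose the levels cofinal in $\delta$.

By (4.1),
$$j_G(\mu_n)\le\beta_{n+1}<j_G(\mu_{n+1}).$$
So the definable ordinals of $N_G$ lie in its well-founded part and have supremum $\delta$. Apply the first paragraph to $N_G$. ∎

From now on we assume that the definable ordinals of $M$ are cofinal in $\delta$.

### 4.3 Fusion

Write $A\sqsubseteq B$ if $A$ is an initial segment of $B$. For finite $s\subseteq\mathbb Q$, a *system on $s$* is a family $\langle p_a:a\subseteq s\rangle$ of conditions of one common level, where $p_a$ has domain $a$, and $p_b\restriction a=p_a$ whenever $a\sqsubseteq b$.

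**Lemma 4.5.** *Given a system on $s$, a set $a\subseteq s$, and $q\le p_a$ with domain $a$, there is a system $\langle q_b:b\subseteq s\rangle$ with $q_a=q$ and $q_b\le p_b$ for all $b$.*

*Proof.* Lifting commutes with restriction, so we may assume that all the conditions have the level of $q$. Let $d(b)$ be the longest common initial segment of $a$ and $b$, and put
$$q_b=\{\vec y\in p_b:\vec y\restriction d(b)\in q\restriction d(b)\}.$$
Since $q\restriction d(b)\subseteq p_b\restriction d(b)$, we have $q_b\restriction d(b)=q\restriction d(b)$. Beyond $d(b)$, the fibres of $q_b$ are fibres of $p_b$. So $q_b$ is a condition.

If $c\sqsubseteq b$, then either $c\sqsubseteq d(b)$ or $d(c)=d(b)$. In both cases $q_b\restriction c=q_c$. ∎

Enumerate $\mathbb Q$ as $\langle r_n:n<\omega\rangle$ without repetitions, and let $s_n=\{r_m:m<n\}$. Let $\langle f_n:n<\omega\rangle$ list every name infinitely often, and let $\langle\delta_n:n<\omega\rangle$ be cofinal in $\delta$. We construct systems $\langle p^n_a:a\subseteq s_n\rangle$ of level $\beta_n$, starting with $\beta_0=\omega$. Stage $n$ has three steps.

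**Step 1.** Choose a definable cardinal $\tau_n$ greater than $|V_{\beta_n}|$ and $\delta_n$. Apply Lemmas 4.2(2) and 4.5 to each $a\subseteq s_n$ in turn, and then lift. This gives a system of conditions $q_a\le p_a^n$ whose level $\beta_{n+1}$ is definable, and such that
$$\Big|\beta_{n+1}\cap\bigcap_{r\in a}y_r\Big|\ge\tau_n\qquad(a\subseteq s_n,\ \vec y\in q_a).\tag{4.2}$$

**Step 2.** The set
$$T_n=\{y\subseteq V_{\beta_{n+1}}:V_{\beta_n}\subseteq y,\ |y|<\tau_n\}\tag{4.3}$$
is stationary. Extend the system to $s_{n+1}$ by putting
$$q_{a\cup\{r_n\}}=\{\vec y:\vec y\restriction a\in q_a,\ y_{r_n}\in T_n\}.$$
This is again a system.

**Step 3.** Using Lemma 4.5, shrink the system until all its conditions settle $f_n$. The result is $\langle p^{n+1}_a:a\subseteq s_{n+1}\rangle$.

Let $\mathbb Q^+$ be the set of positive rationals. For any $A\subseteq\mathbb Q^+$, the sequence
$$G_A=\langle p^n_{A\cap s_n}:n<\omega\rangle$$
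is generic, and $A_{\beta_n}\subseteq A\cap s_n$ by (4.3). Let $j_A:M\to N_A$ be its ultrapower. Apply (4.1) with $\gamma=\beta_{n+1}$ and $a=A\cap s_{n+1}$. By (4.2) and (4.3),
$$r_n\notin A\iff j_A(\tau_n)\le\beta_{n+1}.\tag{4.4}$$

Infinitely many $r_n$ lie outside $A$, and $j_A$ is cofinal. So (4.4) shows that $N_A$ is well-founded of height $\delta$. By Lemma 4.3(2), $j_A$ is amenable.

**Proposition 4.6.** *There are commuting amenable embeddings $N_A\to N_B$ for $A\sqsubseteq B\subseteq\mathbb Q^+$. If $A,B\subseteq\mathbb Q^+$ and there is any elementary embedding $N_A\to N_B$, then $A\subseteq B$.*

*Proof.* If $A\sqsubseteq B$, then each condition in $G_B$ restricts to the corresponding condition in $G_A$. So $[f]_{G_A}\mapsto[f]_{G_B}$ is an elementary embedding $j_{AB}$. These maps commute, and $j_{AB}\circ j_A=j_B$. By Lemma 2.1, $j_{AB}$ is amenable.

Since $\tau_n$ is definable, any elementary embedding $N_A\to N_B$ sends $j_A(\tau_n)$ to $j_B(\tau_n)$. Hence $j_A(\tau_n)\le j_B(\tau_n)$ for all $n$, and (4.4) gives $A\subseteq B$. ∎

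**Proposition 4.7.** *There are models $Q_A\equiv M$ of height $\delta$, for $A\subseteq\mathbb Q^+$, with commuting amenable embeddings $Q_A\to Q_B$ whenever $B$ is a final segment of $A$. If there is any elementary embedding $Q_A\to Q_B$, then $B\subseteq A$.*

*Proof.* Let $j:M\to N$ be the ultrapower by $G_{\mathbb Q^+}$. For $r\in\mathbb Q^+$, put
$$Y_r^\gamma=[y_r\cap V_\gamma]\in N,\qquad Y_r=\bigcup_{\gamma<\delta}Y_r^\gamma.$$
Then $Y_r\cap j(V_\gamma)=Y_r^\gamma$. By Lemmas 4.3(1) and 2.2(1), each $Y_r$ is a $j$-hull, and $Y_r^\gamma\in Y_{r'}$ whenever $r<r'$.

Let $X_A=\bigcap_{r\in A}Y_r$, with $X_\emptyset=N$. Let $\pi_A:Q_A\to X_A$ be the inverse of the transitive collapse. For $B\subseteq A$, the maps $\pi_B^{-1}\circ\pi_A$ are elementary and commute.

Suppose $B$ is a final segment of $A$. Given $\gamma$, let
$$z=j(V_\gamma)\cap\bigcap_{r\in A\setminus B}Y_r^\gamma.$$
All the sets being intersected belong to $X_B$, and all but finitely many equal $j(V_\gamma)$. So $z\in X_B$. Also $z\cap X_B=j(V_\gamma)\cap X_A$. Lemma 2.2(2) now gives amenability.

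Finally, suppose $r_n\in\mathbb Q^+$. The formula defining $\beta_{n+1}$ in $M$ defines in $Q_A$ the ordinal
$$\rho_n(A)=\operatorname{ot}\big(j(\beta_{n+1})\cap X_A\big)=\Big[\operatorname{ot}\Big(\beta_{n+1}\cap\bigcap_{r\in A\cap s_{n+1}}y_r\Big)\Big].$$
If $r_n\in A$, then $\rho_n(A)<j(\tau_n)$ by (4.3). If $r_n\notin A$, then $\rho_n(A)\ge j(\tau_n)$ by (4.2), applied to $a=\mathbb Q^+\cap s_n$.

An elementary embedding $Q_A\to Q_B$ forces $\rho_n(A)\le\rho_n(B)$ for all such $n$. Hence $B\subseteq A$. ∎

### 4.4 Completion of the proof of Theorem A

**Lemma 4.8.** *For every pseudotree $T\subseteq\mathcal P(\omega)$ there are sets $A_t\subseteq\mathbb Q^+$ $(t\in T)$ such that*
$$t\subseteq t'\ \Longrightarrow\ A_t\sqsubseteq A_{t'},\qquad A_t\subseteq A_{t'}\ \Longrightarrow\ t\subseteq t'.$$

*Proof.* Recall the weight $w(x)=\sum_{n\in x}2^{-n}$. For $t\in T$ and rational $r$ with $0<r\le w(t)$, let
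$$t|r=\bigcap\{s\in T:s\subseteq t,\ w(s)\ge r\}.$$
The sets being intersected form a nonempty chain. So for each $m$, one of them agrees with $t|r$ below $m$. It follows that $w(t|r)\ge r$. Also, if $t\subseteq t'$ then $t|r=t'|r$, since every member of $T$ below $t'$ is comparable with $t$.

Order $\mathbb Q^+\times\omega$ lexicographically, and let
$$A_t=\{(r,n):0<r\le w(t),\ n\in t|r\}.$$
The first implication follows from the previous paragraph. If $A_t\subseteq A_{t'}$, then $t|r\subseteq t\cap t'$ for every rational $0<r\le w(t)$. Thus $w(t\cap t')\ge w(t)$, and so $t\subseteq t'$. Finally, embed the countable linear order $\mathbb Q^+\times\omega$ into $\mathbb Q^+$. ∎

By Proposition 4.6, the models $N_{A_t}$ give an honest representation of $T$. Put $A_t^*=\{1/r:r\in A_t\}$. By Proposition 4.7, the models $Q_{A_t^*}$ give an honest representation of the reverse of $T$. This proves (b) ⇒ (c), with all models elementarily equivalent to $M$. Together with Section 3, it proves Theorem A. ∎

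*Proof of the Corollary.* A tree that embeds into $\mathcal P(\omega)$ has size at most $2^{\aleph_0}$, and it is $\mathbb R$-embeddable via $w$.

The converse uses a standard decomposition. Let $T$ be a Hausdorff tree of size at most $2^{\aleph_0}$, and let $f:T\to\mathbb R$ be strictly increasing. The minimal nodes form an antichain. For each rational $r$, so do the nodes $t$ that have an immediate predecessor $t^-$ with $f(t^-)<r\le f(t)$. For each of these countably many antichains, choose countably many subsets that separate it, including the whole antichain. Take their upward closures in $T$.

These sets separate $T$. Indeed, suppose $s\not\le t$, and let $s'\le s$ be least with $s'\not\le t$. Since $T$ is Hausdorff, $s'$ is not of limit height, so it lies in one of our antichains. At most one member of that antichain is below $t$, and it is not $s'$.

The characterization of Hausdorff trees now follows from Theorem A. It gives item (4), since special Hausdorff Aronszajn trees exist. For the remaining items, embed the order into the power set of a countable set: use Dedekind cuts for $\mathbb R$, graphs of sequences for binary trees, and $p\mapsto\{q:q\le p\}$ for countable orders. ∎

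## 5. Proof of Theorem B

Let $M$ have height $\delta$, and let $j:M\to M$ be amenable and not the identity. Write $V_\alpha$ for $V_\alpha^M$. By the form of Kunen's theorem in [EF, Theorem 1], the critical sequence $\kappa_n=j^n(\operatorname{crit}j)$ is cofinal in $\delta$.

We use factor maps from ultrapowers of $M$ back into $M$, which also appear in [EFHS, §3]. We arrange infinitely many such maps coherently and intersect their ranges.

### 5.1 A coherent sequence of embeddings

For amenable $e,k:M\to M$, define the usual application
$$e\cdot k=\bigcup_{\alpha<\delta}e(k\restriction V_\alpha).$$
This map is cofinal and $\Sigma_0$-elementary, hence elementary by Gaifman's lemma [G]. It is amenable, it has critical point $e(\operatorname{crit}k)$, and $(e\cdot k)\circ e=e\circ k$. Recall also that an embedding $M\to M$ with critical point $\mu$ is the identity on $V_\mu$.

Let $j_0=j$ and $j_{n+1}=j\cdot j_n$. By induction, $\operatorname{crit}(j_n)=\kappa_n$, and $j_n(\kappa_m)=\kappa_{m+1}$ for $m\ge n$. Put $e_n=j_{2n}$ and $\mu_n=\kappa_{2n}$.

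If $x\in V_{\kappa_m}$ and $r>n$, then $e_{r-1}\circ\cdots\circ e_n(x)\in V_{\kappa_{m+r}}$. This set is fixed pointwise by $e_r$ once $r\ge m$. So we can define
$$J_n(x)=\text{the eventual value of }e_r\circ\cdots\circ e_n(x).$$
On each $V_\alpha$, the map $J_n$ agrees with a finite composition. Hence it is an amenable elementary embedding $M\to M$. Moreover, $J_n=J_{n+1}\circ e_n$, and $J_n$ is the identity on $V_{\mu_n}$.

Let $\ell_n=J_{n+1}\cdot e_n$. Then $\operatorname{crit}(\ell_n)=\mu_n$ and $J_n=\ell_n\circ J_{n+1}$. Therefore
$$\operatorname{ran}J_m\subseteq\operatorname{ran}J_n\subseteq\operatorname{ran}\ell_n\qquad(m\le n).$$
In particular,
$$\ell_m\restriction J_{m+1}(V_\alpha)=J_{m+1}(e_m\restriction V_\alpha)\in\operatorname{ran}\ell_n\qquad(m<n,\ \alpha<\delta).\tag{5.1}$$

Let $U_n\in M$ be the normal measure on $\mu_n$ derived from $\ell_n$, and let $i_n:M\to\operatorname{Ult}(M,U_n)$ be the ultrapower map. Write $[f]_n$ for the element represented by a function $f\in M$ with domain $\mu_n$. The factor map
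$$k_n:\operatorname{Ult}(M,U_n)\to M,\qquad k_n([f]_n)=\ell_n(f)(\mu_n),$$
is elementary. Its range $Y_n$ contains $\operatorname{ran}\ell_n$. So $Y_n$ is a $J_0$-hull, and $V_{\mu_n}\subseteq Y_n$.

For an arbitrary $S\subseteq\omega$, let $X_S=\bigcap_{n\in S}Y_n$, with $X_\emptyset=M$. Let $\pi_S:M_S\to X_S$ be the inverse of the transitive collapse. By Lemma 2.2, $M_S$ is a model of height $\delta$. For $S\supseteq T$ we have commuting elementary embeddings
$$\sigma_{ST}=\pi_T^{-1}\circ\pi_S:M_S\to M_T.$$
We show that they form an honest representation of $(\mathcal P(\omega),\supseteq)$, which is isomorphic to $(\mathcal P(\omega),\subseteq)$.

### 5.2 Amenability

**Lemma 5.1.** *For all $S$ and $\alpha$, and all sufficiently large $r<\omega$, the models $M_S$ and $M_{S\cap r}$ have the same $V_\alpha$, and $\pi_S$ and $\pi_{S\cap r}$ agree on it.*

*Proof.* The transitive set $x=J_0(V_\alpha)$ belongs to all the hulls. In each of them it collapses to a rank initial segment of height at least $\alpha$. If $x\subseteq V_{\mu_r}$, then $X_S\cap x=X_{S\cap r}\cap x$. ∎

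**Lemma 5.2.** *Let $T$ be finite, let $m$ be below every member of $T$, and let $S=\{m\}\cup T$.*

1. *$M_T$ is an inner model of $M$, closed under $\mu_m$-sequences in $M$.*
2. *$M_S=\{[f]_m:f\in M_T\}=\operatorname{Ult}(M_T,U_m)$, and $\pi_S([f]_m)=k_m([\pi_T\circ f]_m)$.*
3. *$\sigma_{ST}$ is amenable.*

*Proof.* We use induction on $|T|$. Part (1) is trivial for $T=\emptyset$. Otherwise, let $n=\min T$. Then (1) follows from (1) and (2) for $n$ and $T\setminus\{n\}$, because an ultrapower by a measure on $\mu_n$ is closed under $\mu_n$-sequences.

Since $V_{\mu_{m+1}}\subseteq X_T$, the map $\pi_T$ is the identity on $V_{\mu_{m+1}}$. So $U_m\in M_T$, and $\pi_T(f)=\pi_T\circ f$ for every $f\in M_T$ with domain $\mu_m$. By (1), $\operatorname{Ult}(M_T,U_m)$ is the transitive class $\{[f]_m:f\in M_T\}$.

By (5.1), $X_T$ contains the restrictions of $\ell_m$ to arbitrarily large rank initial segments. It also contains $\mu_m$. Since $X_T\prec M$, it follows that
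$$X_S=Y_m\cap X_T=\{\ell_m(g)(\mu_m):g\in X_T,\ \operatorname{dom}g=\mu_m\}.$$
These $g$ are exactly the functions $\pi_T\circ f$ with $f\in M_T$ of domain $\mu_m$. So $[f]_m\mapsto k_m([\pi_T\circ f]_m)$ is an $\in$-isomorphism from $\operatorname{Ult}(M_T,U_m)$ onto $X_S$. This proves (2).

For (3), let $x\in X_S$. The members of $k_m^{-1}(x)$ are represented by functions of bounded rank. So for large $\alpha$,
$$Y_m\cap x=x\cap\{\ell_m(g)(\mu_m):g\in J_{m+1}(V_\alpha),\ \operatorname{dom}g=\mu_m\}.$$
This set belongs to $X_T$ by (5.1), and its intersection with $X_T$ is $x\cap X_S$. Apply Lemma 2.2(2). ∎

**Lemma 5.3.** *Every $\sigma_{ST}$ is amenable.*

*Proof.* First suppose $S$ is finite, and use induction on $|S|$. The case $S=\emptyset$ is trivial. Let $m=\min S$, $S'=S\setminus\{m\}$ and $T'=T\setminus\{m\}$. By induction, $e=\sigma_{S'T'}$ is amenable.

If $m\notin T$, then $\sigma_{ST}=e\circ\sigma_{SS'}$ is amenable by Lemma 5.2(3).

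If $m\in T$, then Lemma 5.2(2) gives $\sigma_{ST}([f]_m)=[e\circ f]_m$. Let $x$ be a rank initial segment of $M_{S'}$. The bijection $e\restriction x:x\to e[x]$ belongs to $M$, so
$$\sigma_{ST}[i_m(x)]=\{[e\circ f]_m:f\in M,\ f:\mu_m\to x\}=i_m(e[x]).$$
This belongs to $M_T$, because $e[x]\in M_{T'}$. The sets $i_m(x)$ are cofinal rank initial segments of $M_S$, so $\sigma_{ST}$ is amenable.

Now let $S$ be arbitrary. Fix $\alpha$ and let $\beta=\sigma_{ST}(\alpha)$. By Lemma 5.1 and the finite case, for large $r$ we have
$$\sigma_{ST}[V_\alpha^{M_S}]=\sigma_{S\cap r,T\cap r}[V_\alpha^{M_{S\cap r}}]\in V_{\beta+1}^{M_{T\cap r}}=V_{\beta+1}^{M_T}.\qquad∎$$

### 5.3 Honesty

Let $z_n=i_n\restriction\mu_n^+$, with the successor computed in $M$.

**Lemma 5.4.** *$z_n\in M_S$ if and only if $n\notin S$.*

*Proof.* If $n\in S$, then $M_S\subseteq M_{\{n\}}=\operatorname{Ult}(M,U_n)$ by Lemma 5.3. This ultrapower omits $z_n$, because $z_n$ maps $\mu_n^+$ cofinally into the larger ordinal $i_n(\mu_n^+)$, which is regular there.

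Suppose $n\notin S$. By Lemma 5.1 we may assume that $S$ is finite. We use induction on $|S\cap n|$. If $S\cap n=\emptyset$, then $z_n\in V_{\mu_{n+1}}\subseteq M_S$.

Otherwise, let $m=\min S<n$. By induction $z_n\in M_{S\setminus\{m\}}$, so $i_m(z_n)\in M_S$. We now use Kunen's commuting ultrapowers argument. For $f:\mu_m\to\mu_n^+$ in $M$,
$$i_m(z_n)([f]_m)=[i_n\circ f]_m=[i_n(f)]_m=i_n([f]_m).$$
The last equality holds because $i_n$ fixes $U_m$ and $\operatorname{Ult}(M,U_n)$ is closed under $\mu_m$-sequences in $M$. Thus $i_m(z_n)=i_n\restriction i_m(\mu_n^+)$. This function extends $z_n$, so $z_n\in M_S$. ∎

If there is any amenable embedding $M_S\to M_T$, then $M_S\subseteq M_T$, and Lemma 5.4 gives $S\supseteq T$. So the representation is honest. The last assertion of Theorem B now follows from Lemma 3.1. ∎

## 6. Proof of Theorem C

Let $\square$ assert that for every ordinal $\theta$ there is a sequence $\langle C_\nu\rangle$, indexed by the singular limit ordinals $\nu<\theta$, such that:

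- $C_\nu$ is club in $\nu$, and $\operatorname{ot}(C_\nu)<\nu$;
- every limit point $\bar\nu<\nu$ of $C_\nu$ is singular, and $C_{\bar\nu}=C_\nu\cap\bar\nu$.

Under $\square$, every infinite successor cardinal $\rho^+$ carries a Jónsson algebra. Indeed, $\nu\mapsto\operatorname{ot}(C_\nu)$ is constant on some stationary subset of $(\rho,\rho^+)$. This set contains at most one limit point of each $C_\nu$, so it does not reflect, and Fact 2.3 applies.

**Proposition 6.1.** *Let $M\models\square$. For $\epsilon=0,1$, let $i_\epsilon:M\to M_\epsilon$ and $\pi_\epsilon:M_\epsilon\to N$ be arrows of $\mathcal A_\delta$ with $\pi_0\circ i_0=\pi_1\circ i_1=j$. Then the ranges $X_\epsilon=\operatorname{ran}\pi_\epsilon$ are comparable under inclusion.*

This implies Theorem C. If, say, $X_0\subseteq X_1$, then $\pi_1^{-1}\circ\pi_0:M_0\to M_1$ is amenable by Lemma 2.1. So in an honest representation, any two elements of an interval are comparable.

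*Proof.* Suppose the ranges are incomparable. A $j$-hull is determined by its ordinals, since it contains the images under $j$ of enumerations of the sets $V_\alpha^M$. So there is an infinite $\alpha_0<\delta$ such that $\pi_\epsilon[\alpha_0]\not\subseteq X_{1-\epsilon}$ for both $\epsilon$. Write $s_\epsilon(\xi)=\sup\pi_\epsilon[\xi]$.

**Claim.** *If $\xi>\alpha_0$ is a successor cardinal of $M_\epsilon$, then*
$$s_{1-\epsilon}\big(\operatorname{cf}^{M_{1-\epsilon}}(\xi)\big)>s_\epsilon(\xi).$$

*Proof of the Claim.* By symmetry, take $\epsilon=0$. Fix a square sequence in $M$ below some $\theta>\xi$. Use its images in $M_0$, $M_1$ and $N$, denoting them by $C^0$, $C^1$ and $C$.

In each of these models, define the *descent* of a limit ordinal by repeatedly replacing a singular ordinal with the order type of its club. The descent is finite and strictly decreasing, and it ends at the cofinality of the starting ordinal.

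For $\epsilon=0,1$, let
$$\nu_\epsilon^0>\nu_\epsilon^1>\cdots>\nu_\epsilon^{n_\epsilon}$$
be the descent in $M_\epsilon$ of $\nu_\epsilon^0=\sup i_\epsilon[\xi]$. Since $i_\epsilon$ is amenable, it ends at $\operatorname{cf}^{M_\epsilon}(\xi)$. In particular, $\nu_0^{n_0}=\xi$. Let $\nu^0>\nu^1>\cdots$ be the descent in $N$ of $\sup j[\xi]$.

Suppose $\nu<i_\epsilon(\theta)$ is a singular limit ordinal of $M_\epsilon$. Then $s_\epsilon(\nu)$ is either $\pi_\epsilon(\nu)$ or a limit point of $\pi_\epsilon(C^\epsilon_\nu)$. So it is singular in $N$, and
$$C_{s_\epsilon(\nu)}=\pi_\epsilon(C^\epsilon_\nu)\cap s_\epsilon(\nu).\tag{6.1}$$
Applying $\pi_\epsilon$ to the increasing enumeration of $C^\epsilon_\nu$ shows that this set has order type $s_\epsilon(\operatorname{ot}C^\epsilon_\nu)$. By induction,
$$\nu^m=s_\epsilon(\nu_\epsilon^m)\qquad(m\le n_\epsilon).$$
If $n_1<n_0$, then the desired inequality is just $\nu^{n_1}>\nu^{n_0}$.

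Suppose instead that $n_0\le n_1$. In $M_\epsilon$, define cofinal maps $g_\epsilon^m:\xi\to\nu_\epsilon^m$, for $m\le n_0$, by
$$g_\epsilon^0=i_\epsilon\restriction\xi,\qquad g_\epsilon^{m+1}(\zeta)=\operatorname{ot}\big(C^\epsilon_{\nu_\epsilon^m}\cap g_\epsilon^m(\zeta)\big).$$
By (6.1),
$$\pi_\epsilon(g_\epsilon^{m+1}(\zeta))=\operatorname{ot}\big(C_{\nu^m}\cap\pi_\epsilon(g_\epsilon^m(\zeta))\big).$$
By induction, $\pi_0(g_0^m(\zeta))=\pi_1(g_1^m(\zeta))$ for all $m\le n_0$ and $\zeta<\xi$. Thus $Z=\operatorname{ran}g_0^{n_0}\in M_0$ is unbounded in $\xi$, and $\pi_0[Z]\subseteq X_1$.

For large $\zeta\in Z$ we have $\pi_0(\xi)=(|\pi_0(\zeta)|^+)^N$. So $\pi_0(\xi)\in X_1$. Let $H\in M$ assign a Jónsson algebra to each infinite successor cardinal below $\theta$, and put $F=i_0(H)(\xi)$. Then
$$\pi_0(F)=j(H)(\pi_0(\xi))\in X_1.$$
The closure of $Z$ under $F$ is all of $\xi$. Hence $\pi_0[\xi]\subseteq X_1$, contrary to the choice of $\alpha_0$. This proves the Claim.

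The Claim gives $s_{1-\epsilon}(\xi)>s_\epsilon(\xi)$ for every successor cardinal $\xi>\alpha_0$ of $M_\epsilon$. Taking suprema, we get $s_{1-\epsilon}(\eta)\ge s_\epsilon(\eta)$ for every cardinal $\eta>\alpha_0$ of $M_\epsilon$.

Let $\eta>\alpha_0$ be a cardinal of $N$. It is a cardinal of both $M_0$ and $M_1$, so $s_0(\eta)=s_1(\eta)$. By symmetry, assume
$$\xi=(\eta^+)^{M_0}\le(\eta^+)^{M_1}.$$
If equality holds, then $s_1(\xi)>s_0(\xi)>s_1(\xi)$. Otherwise $\operatorname{cf}^{M_1}(\xi)\le\eta$, and the Claim gives $s_0(\xi)<s_1(\eta)=s_0(\eta)$. Both are impossible. ∎

## 7. Proof of Theorem D

Let $U$ be a normal measure on $\kappa$, and let $\eta<\kappa$. Fix an infinite cardinal $\rho$ with $|\eta|\le\rho<\kappa$, and a well-order $\lhd$ of $V_\kappa$. By Rowbottom's theorem (see [Ka, §§7–8]), every structure on $V_\kappa$ in a language of size at most $\rho$ has an elementary substructure $Y$ with $Y\cap\kappa\in U$ and $|Y\cap\rho^+|\le\rho$.

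Recursively, for $\alpha<\eta$, choose such a substructure
$$Y_\alpha\prec(V_\kappa,\in,\lhd,\zeta,Z_{\beta\gamma})_{\zeta\le\rho,\ \beta<\gamma\le\alpha},$$
where the $\zeta$ are constants and the $Z_{\beta\gamma}=\bigcap_{\beta\le\alpha'<\gamma}Y_{\alpha'}$ are unary predicates. For $\beta<\eta$, put
$$X_\beta=\bigcap_{\beta\le\alpha<\eta}Y_\alpha.$$

The well-order provides definable Skolem functions. So $X_\gamma\prec V_\kappa$, and $X_\gamma\prec(V_\kappa,\in,\lhd,Z_{\beta\gamma})$ whenever $\beta<\gamma$. Since $X_\gamma\cap\kappa\in U$, the collapse $M_\gamma$ of $X_\gamma$ has height $\kappa$.

Let $\beta<\gamma$ and $x\in X_\beta$. The set $Z_{\beta\gamma}\cap x$ belongs to $X_\gamma$, and its intersection with $X_\gamma$ is $x\cap X_\beta$. By Lemma 2.2(2), the inclusions $X_\beta\subseteq X_\gamma$ induce a commuting system of amenable embeddings.

Each $Y_\beta\cap\rho^+$ is an ordinal below $\rho^+$, and it belongs to every later $Y_\alpha$. Hence $(\rho^+)^{M_\beta}=Y_\beta\cap\rho^+$ is strictly increasing in $\beta$. So $M_\gamma\not\subseteq M_\beta$ for $\beta<\gamma$, and the representation is honest. ∎
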